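# Set-series and the exact range of the polynomial Hales–Jewett theorem

Claude

*Autonomous unpublished manuscript*

### Abstract

We remove the bound on the degree from the polynomial Hales–Jewett theorem of Bergelson and Leibman, and replace it by a condition that is necessary as well as sufficient.

THEOREM. *Let every point of a set $V$ have a nonempty finite support in $\mathbb N$, with finitely many points for each support. For $B\subseteq V$ let $B(\gamma)$ be the set of points of $B$ supported in $\gamma$. Suppose that for each $B$ every IP-ring contains a set $\gamma$ with $|B(\gamma)|$ even. Then for any $B_0,\dots,B_q\subseteq V$, any IP-ring and any finite coloring of the finite subsets of $V$, there are $\gamma$ in the ring and a finite set $a$ disjoint from $V(\gamma)$ such that $a\cup B_0(\gamma),\dots,a\cup B_q(\gamma)$ have the same color.*

For arbitrary mappings into an abelian group, we show that recurrence for circle rotations along every IP-ring implies multiple topological recurrence along every IP-ring. The proofs combine a Hales–Jewett theorem for polynomials of transfinite degree with an inverse theorem, by which these are the only recurrent mappings.

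## 0. Introduction

0.1. Write $[N]=\{1,\dots,N\}$ and $[0]=\emptyset$, and let $\mathcal F$ be the family of nonempty finite subsets of $\mathbb N$. The Hales–Jewett theorem [HJ] is the combinatorial form of van der Waerden's theorem. Bergelson and Leibman found the corresponding form of the polynomial van der Waerden theorem.

THEOREM PHJ ([BL1]). *Given $r,d,q$, there is $N$ such that every $r$-coloring of the subsets of $[N]^d\times[q]$ admits a nonempty $\gamma\subseteq[N]$ and a set $a$ disjoint from $\gamma^d\times[q]$ for which $a$ and the sets $a\cup(\gamma^d\times\{i\})$, $i\in[q]$, have one color.*

0.2. Walters [W] gave a combinatorial proof, and Shelah [S] obtained primitive recursive bounds. There are infinitary versions [M], versions for partial semigroups [HM], and versions for nilpotent groups [BL2], [JR]. Maps that are polynomial only along an idempotent ultrafilter are studied in [BM]. All these works concern polynomials of finite degree. Farmaki and Negrepontis [FN] proved transfinite extensions of the linear Hales–Jewett theorem, in which the ordinal measures the objects being colored.

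We ask for which substitutes for $\gamma\mapsto\gamma^d$ the theorem remains true. When it is required along every IP-ring, as in its applications, we give a complete answer.

0.3. A *supported set* is a set $V$ with a finite-to-one map $\sigma:V\to\mathcal F$. For $B\subseteq V$ and finite $\gamma\subset\mathbb N$ put
$$B(\gamma)=\{v\in B:\sigma(v)\subseteq\gamma\}.$$
We call $\gamma\mapsto B(\gamma)$ a *set-series*. Each point $v$ plays the role of a monomial of degree $|\sigma(v)|$.

Some restriction is needed. If $V=\mathcal F$ and $\sigma(s)=s$, then $|V(\gamma)|=2^{|\gamma|}-1$. Coloring by the parity of the cardinality then separates $a$ from the disjoint union $a\cup V(\gamma)$.

0.4. A family $\mathcal S\subseteq\mathcal F$ is *well-founded* if there is no infinite sequence $n_1<n_2<\cdots$ such that each $\{n_1,\dots,n_k\}$ is an initial segment of a member of $\mathcal S$. We call $V$ well-founded if $\sigma(V)$ is.

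THEOREM WHJ. *Let $V$ be a well-founded supported set, let $B_0,\dots,B_q\subseteq V$ and let $r\in\mathbb N$. There is $N$ such that for any $r$-coloring of the subsets of $V([N])$ there are a nonempty $\gamma\subseteq[N]$ and a set $a\subseteq V([N])\setminus V(\gamma)$ for which*
$$a\cup B_0(\gamma),\ a\cup B_1(\gamma),\ \dots,\ a\cup B_q(\gamma)$$
*have the same color.*

Theorem PHJ is the case $V=\mathbb N^d\times[q]$, $\sigma(n_1,\dots,n_d,i)=\{n_1,\dots,n_d\}$, $B_0=\emptyset$, $B_i=\mathbb N^d\times\{i\}$. In 1.1 we give a case in which the degree on $N$ variables is always at least $N/2$.

0.5. A *block sequence* is a sequence $\mathbf x=(x_1,x_2,\dots)$ in $\mathcal F$ with $\max x_i<\min x_{i+1}$. Put $x_\gamma=\bigcup_{i\in\gamma}x_i$. The family $\{x_\gamma:\gamma\in\mathcal F\}$ is an *IP-ring*, and a block sequence inside it is a *block subsequence* of $\mathbf x$. A subset of $\mathcal F$ is *IP\** if it meets every IP-ring.

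Given $V$ and $\mathbf x$, let $V^{\mathbf x}$ consist of the points supported in $\bigcup_i x_i$, with the new supports $\sigma^{\mathbf x}(v)=\{i:\sigma(v)\cap x_i\ne\emptyset\}$. Thus $V^{\mathbf x}(\gamma)=V(x_\gamma)$.

Our main result says that the parity obstruction of 0.3 is the only one.

THEOREM EHJ. *For a supported set $V$ the following are equivalent.*

(1) *For every $B\subseteq V$, the set $\{\gamma:|B(\gamma)|\text{ is even}\}$ is IP\*.*

(2) *Every block sequence has a block subsequence $\mathbf y$ such that $V^{\mathbf y}$ is well-founded.*

(3) *For every IP-ring $\mathcal R$, all $B_0,\dots,B_q\subseteq V$ and all $r$, the conclusion of Theorem WHJ holds with $\gamma\in\mathcal R$.*

*Every well-founded $V$ satisfies these conditions.*

0.6. The applications of Theorem PHJ in [BL1] concern polynomial mappings into commutative groups and semigroups. For groups we can drop every assumption on the form of the mappings. A *character* of an abelian group $G$ is a homomorphism $\xi:G\to\mathbb T=\mathbb R/\mathbb Z$, and $\|\cdot\|$ is the distance to $0$ in $\mathbb T$. Call $P:\mathcal F\to G$ a *well-founded series along* $\mathbf x$ if there are a well-founded $\mathcal S$ and elements $c_s\in G$ with
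$$P(x_\gamma)=\sum_{s\in\mathcal S,\ s\subseteq\gamma}c_s\qquad(\gamma\in\mathcal F).\tag{0.1}$$

THEOREM EvdW. *Let $G$ be an abelian group and let $P_1,\dots,P_q:\mathcal F\to G$ be arbitrary mappings. The following are equivalent.*

(1) *For each $i$ and each character $\xi$, the set $\{\gamma:\|\xi(P_i(\gamma))\|\le 1/4\}$ is IP\*.*

(2) *Every block sequence has a block subsequence along which all the $P_i$ are well-founded series.*

(3) *For each finite coloring of $G$, the set of $\gamma$ for which some configuration $\{h,h+P_1(\gamma),\dots,h+P_q(\gamma)\}$ is monochromatic is IP\*.*

(4) *For each minimal action $T$ of $G$ by homeomorphisms of a compact space and each nonempty open set $U$, the set of $\gamma$ with $U\cap T^{-P_1(\gamma)}U\cap\dots\cap T^{-P_q(\gamma)}U\ne\emptyset$ is IP\*.*

0.7. An *IP-set* in $\mathbb N$ is the set of finite sums, with distinct indices, of an infinite sequence. A subset of $\mathbb N$ is IP\* if it meets every IP-set.

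COROLLARY. *Let $f_1,\dots,f_q:\mathbb N\to\mathbb Z$ be any functions such that $\{n:\|\theta f_i(n)\|\le1/4\}$ is IP\* for every real $\theta$ and every $i$. Then for every $k$, every finite coloring of $\mathbb Z$ and every IP-set, there are $h\in\mathbb Z$ and $n$ in the IP-set such that*
$$\{h+jf_i(n):0\le j\le k,\ 1\le i\le q\}$$
*is monochromatic.*

For a single set of differences, the passage from rotations to two-point configurations is the subject of Katznelson's question [K], and the passage from two points to three is false [F, Ch. 9]. Both passages are thus valid when recurrence is assumed along every IP-set. This does not decide Katznelson's question.

0.8. The necessary conditions are turned into structure by an inverse theorem.

THEOREM INV. *Let $G$ be an abelian group and let $P_1,\dots,P_q:\mathcal F\to G$. There is a block sequence $\mathbf x$ for which one of the following holds.*

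(A) *All the $P_i$ are well-founded series along $\mathbf x$.*

(B) *For some $i$ and some character $\xi$, we have $\|\xi(P_i(x_\gamma))\|>1/4$ for all $\gamma\in\mathcal F$.*

*Moreover, for each $d\ge0$ there is $\mathbf x$ such that either* (A) *holds with $|s|\le d$ in* (0.1)*, or* (B) *holds with $\gamma$ restricted to the nonempty subsets of $[d+1]$.*

The last assertion explains the role of finite degree in Theorem PHJ. If a fixed number $N$ of blocks always suffices for recurrence of rotations, then every block sequence has a block subsequence along which the mapping has degree less than $N$.

0.9. *Remark.* We do not prove the density polynomial Hales–Jewett conjecture ([B2]; see [BR, §6.2]), and we give no new bounds for $N$ in Theorem PHJ. We do show that the measure-theoretic recurrence which that conjecture predicts in finite degree fails at the first infinite degree.

0.10. Section 1 contains examples. Sections 2–4 prove Theorem WHJ by a transfinite form of Bergelson's PET-induction [B1], with the color focusing of [W]. Sections 5 and 6 prove Theorem INV. The remaining statements are derived in Section 7, and the example announced in 0.9 is in the appendix.

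## 1. Three examples

1.1. *Unbounded degree.* Let $V$ be the Schreier family
$$\mathcal S_1=\{s\in\mathcal F:|s|\le\min s\},\qquad \sigma(s)=s.$$
It is well-founded, so Theorem WHJ applies to it. Given any blocks $x_1,\dots,x_N$, choose one point from each of the last $\lceil N/2\rceil$ blocks. The resulting set lies in $\mathcal S_1$. Hence no choice of $N$ blocks brings the degree below $N/2$.

1.2. *One IP-ring is not enough.* Let $V=\mathcal F\setminus\{\{1,2\}\}$ and $\sigma(s)=s$. For every $B\subseteq V$ we have $|B(\{1,2\})|=|B(\{1\})|+|B(\{2\})|$, so $|B(\gamma)|$ is even for some $\gamma$.

Now color $a$ by the pair $\big(a\cap V(\{1,2\}),\ |a|\bmod2\big)$. The disjoint union $a\cup V(\gamma)$ differs from $a$ in the first entry if $\gamma$ meets $\{1,2\}$, and in the second entry otherwise. So "IP\*" cannot be weakened to "nonempty" in Theorem EHJ(1), even if one asks only for $\gamma\in\mathcal F$ in (3).

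1.3. *Supports are needed in the set version.* Put
$$P_1(\gamma)=\{(i,j):0\le i<j,\ j\in\gamma\},\qquad P_2(\gamma)=\{(i,j)\in P_1(\gamma):i\notin\gamma\}.$$
The integer-valued indicator functions of these sets depend on $\gamma$ polynomially, with degrees 1 and 2. Color a finite set $a$ by the parity of the number of $j\ge1$ such that $(i,j)\in a$ for all $0\le i<j$. If $a$ is disjoint from $P_1(\gamma)$, then adding $P_2(\gamma)$ creates exactly one new such $j$, namely $\min\gamma$. So Theorem EHJ, unlike Theorem EvdW, does not extend to arbitrary mappings.

## 2. Degrees of set-series

In Sections 2–4, $V$ is a well-founded supported set.

2.1. For $C\subseteq V$, let $T(C)$ consist of $\emptyset$ and all initial segments of supports of points of $C$. This is a tree: the children of $t$ are the members obtained by appending one larger element. It has no infinite branch, so we can define ordinals
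$$\rho_C(t)=\sup\{\rho_C(t')+1:t'\text{ is a child of }t\},\qquad \deg C=\rho_C(\emptyset),$$
where $\sup\emptyset=0$. Thus $\deg C=0$ only for $C=\emptyset$. If the supports have bounded size, $\deg C$ is the largest size. The Schreier family has degree $\omega$.

By induction on the tree, $\rho_{C\cup D}(t)$ is the maximum of those of $\rho_C(t),\rho_D(t)$ that are defined. Hence $\deg(C\cup D)=\max(\deg C,\deg D)$, and $\delta(B,C)=\deg(B\triangle C)$ satisfies
$$\delta(B,D)\le\max\big(\delta(B,C),\delta(C,D)\big).\tag{2.1}$$
By the pigeonhole principle, a finite union of well-founded families is well-founded.

2.2. LEMMA. *$V^{\mathbf x}$ is well-founded for every block sequence $\mathbf x$.*

*Proof.* Suppose that $i_1<i_2<\cdots$ and that $\sigma^{\mathbf x}(v_k)$ begins with $i_1,\dots,i_k$ for each $k$. For $l\le k$, the set $\sigma(v_k)\cap(x_{i_1}\cup\dots\cup x_{i_l})$ is an initial segment of $\sigma(v_k)$ with at least $l$ elements. For fixed $l$ it has finitely many possible values. Pass to a subsequence of the $v_k$ along which it is eventually constant for each $l$. The limiting sets extend one another and give an infinite branch of $T(V)$, a contradiction. □

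2.3. Fix $M\ge0$. Make $V'=V\setminus V([M])$ a supported set by
$$\sigma'(v)=\{n-M:n\in\sigma(v),\ n>M\}.$$
Primes will indicate trees, degrees and distances in $V'$. For $C\subseteq V$ and $e\subseteq[M]$ put $C_e=\{v\in C\cap V':\sigma(v)\cap[M]=e\}$.

LEMMA. *$V'$ is well-founded, and $\deg' C_e\le\deg C$. The inequality is strict if $e$ and $C$ are nonempty.*

*Proof.* The inequalities are clear if $C_e=\emptyset$. Otherwise $t\mapsto e\cup(t+M)$ embeds $T'(C_e)$ in the part of $T(C)$ above $e$, and takes children to children. So $T'(C_e)$ has no infinite branch and $\deg'C_e\le\rho_C(e)$. If $e\neq\emptyset$, then $\rho_C(e)<\rho_C(\emptyset)$. Finally, $V'$ is the union of the finitely many sets $V_e$. □

## 4 steps of the induction are prepared in the next section

## 3. Transfinite PET-induction

3.1. A *system* is a finite nonempty family $\mathcal A$ of subsets of $V$. A list $\alpha_1\ge\dots\ge\alpha_k$ of positive ordinals is a *weight* of $\mathcal A$ if there are $O\in\mathcal A$ and a partition of $\mathcal A\setminus\{O\}$ into nonempty classes $\mathcal A_1,\dots,\mathcal A_k$ such that
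$$\delta(B,O)\le\alpha_j,\qquad\delta(B,C)<\alpha_j\qquad(B,C\in\mathcal A_j).\tag{3.1}$$
Every system has a weight, since the classes may be singletons. We well-order the weights by the ordinals $\omega^{\alpha_1}+\dots+\omega^{\alpha_k}$. Deleting an entry, or replacing it by finitely many smaller entries, decreases a weight.

3.2. Suppose that $k\ge1$, and fix $M$ and $V'$ as in 2.3. For $u\subseteq[M]$, possibly empty, and $B\subseteq V$, put
$$W_u=\{v\in V':\sigma(v)\cap[M]\subseteq u\},\qquad B^u=(B\cap W_u)\cup\big(O\cap(V'\setminus W_u)\big).$$

LEMMA. *The system $\mathcal A'=\{B^u:B\in\mathcal A\setminus\{O\},\ u\subseteq[M]\}$ in $V'$ has a weight smaller than $(\alpha_1,\dots,\alpha_k)$.*

*Proof.* We have
$$B^u\triangle B^\emptyset=\bigcup_{\emptyset\ne e\subseteq u}(B\triangle O)_e,\qquad B^\emptyset\triangle C^\emptyset=(B\triangle C)_\emptyset .$$
By Lemma 2.3, $\delta'(B^u,B^\emptyset)<\alpha_j$ for $B\in\mathcal A_j$, and $\delta'(B^\emptyset,C^\emptyset)\le\delta(B,C)$. Choose $Q\in\mathcal A_k$. For $B,C\in\mathcal A_j$ and $u,u'\subseteq[M]$, (2.1) and (3.1) give
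$$\delta'(B^u,C^{u'})<\alpha_j,\qquad\delta'(B^u,Q^\emptyset)\le\alpha_j .$$

Take $Q^\emptyset$ as the distinguished member of $\mathcal A'$. For $j<k$, let the sets $B^u$ with $B\in\mathcal A_j$ form one class, with ordinal $\alpha_j$. Let each $B^u\ne Q^\emptyset$ with $B\in\mathcal A_k$ form a class by itself, with ordinal $\delta'(B^u,Q^\emptyset)<\alpha_k$. Remove $Q^\emptyset$ and any repetitions from the classes, and discard empty classes. In the resulting weight, $\alpha_k$ has been replaced by finitely many smaller entries, and some entries may have been deleted. □

## 4. Proof of Theorem WHJ

4.1. Let $\mathcal A=\{B_0,\dots,B_q\}$. We argue by induction on a weight of $\mathcal A$, for all $V$ and $r$ at once. If the weight is empty, then $\mathcal A$ has one member and $N=1$ works. Otherwise take $O$ as in 3.1 and put $\mathcal A^-=\mathcal A\setminus\{O\}$.

Write $w[\gamma,B]=(w\setminus V(\gamma))\cup B(\gamma)$. Given a coloring of the subsets of $V([M])$, we seek a monochromatic *line* $\{w[\gamma,B]:B\in\mathcal A\}$, where $w\subseteq V([M])$ and $\emptyset\ne\gamma\subseteq[M]$.

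A *fan of size $t$* consists of $w\subseteq V([M])$ and nonempty $\gamma_1,\dots,\gamma_t\subseteq[M]$ such that

* $w[\gamma_i,O]=w$ for each $i$;
* each family $\{w[\gamma_i,B]:B\in\mathcal A^-\}$ is monochromatic, and these $t$ families have different colors.

If $w$ has one of these $t$ colors, we have a monochromatic line. This must happen when $t=r$. So it suffices to prove the following.

CLAIM. *For every $t\ge0$ there is $M_t$ such that each $r$-coloring of the subsets of $V([M_t])$ has a monochromatic line or a fan of size $t$.*

4.2. Take $M_0=0$. Given $M=M_t$, form $V'$ and $\mathcal A'$. By Lemma 3.2 the theorem holds for $\mathcal A'$. Let $N'$ be the number it gives for $r^{2^{|V([M])|}}$ colors, and put $M_{t+1}=M+N'$.

Let $\chi$ be an $r$-coloring of the subsets of $V([M_{t+1}])$. Color each subset $z$ of $V'([N'])=V([M_{t+1}])\setminus V([M])$ by the function
$$y\mapsto\chi(y\cup z),\qquad y\subseteq V([M]).$$
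By the choice of $N'$, there are a nonempty $x\subseteq[M_{t+1}]\setminus[M]$, a set $b\subseteq V([M_{t+1}])\setminus V([M]\cup x)$ and an $r$-coloring $\psi$ such that
$$\chi\big(y\cup b\cup(B^u\cap Z)\big)=\psi(y)\qquad\big(y\subseteq V([M]),\ B\in\mathcal A^-,\ u\subseteq[M]\big),\tag{4.1}$$
where $Z=V([M]\cup x)\setminus V([M])$.

4.3. By (4.1), a monochromatic line for $\psi$ gives one for $\chi$. Suppose that $\psi$ has none. Then $\psi$ has a fan $(y;\gamma_1,\dots,\gamma_t)$, and $\psi(y)$ is not among its $t$ colors. Put $w=y\cup b\cup(O\cap Z)$.

Let $u$ be one of $\emptyset,\gamma_1,\dots,\gamma_t$. Since $V(u\cup x)=V(u)\cup(W_u\cap Z)$, we have $w[u\cup x,O]=w$ and
$$w[u\cup x,B]=y[u,B]\cup b\cup(B^u\cap Z)\qquad(B\in\mathcal A^-).$$
By (4.1) this set has color $\psi(y[u,B])$. That is the $i$-th color of the fan if $u=\gamma_i$, and it is $\psi(y)$ if $u=\emptyset$. Hence $(w;x,\gamma_1\cup x,\dots,\gamma_t\cup x)$ is a fan of size $t+1$ for $\chi$. This proves the Claim and the theorem. □

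## 5. Polynomials along an idempotent ultrafilter

5.1. In this section and the next, $G$ is an abelian group and $u,v,x$ range over $\mathcal F$. The ultrafilters on $(\mathcal F,\cup)$ that contain $\{x:\min x>n\}$ for every $n$ form a compact right topological semigroup. By the Ellis–Numakura lemma it has an idempotent $p$ (see [HS]), which we fix.

"For a.e. $x$" means "for all $x$ in some member of $p$". "For a.e. $u,x$" means "for a.e. $u$, for a.e. $x$", in this order. Idempotence says that for every property $\Phi$,
$$\Phi(x)\text{ for a.e. }x\iff\Phi(u\cup x)\text{ for a.e. }u,x.\tag{5.1}$$

5.2. For $P:\mathcal F\to G$ put
$$D_uP(x)=P(u\cup x)-P(u)-P(x).$$
Let $\mathcal P_0$ consist of the maps that vanish a.e. For an ordinal $\alpha>0$, let $\mathcal P_\alpha$ consist of the maps $P$ with $D_uP\in\bigcup_{\beta<\alpha}\mathcal P_\beta$ for a.e. $u$. Let $\mathcal P$ be the union of all these classes, and let $\deg P$ be the least $\alpha$ with $P\in\mathcal P_\alpha$. For finite $\alpha$ this is the ultrafilter form [BM] of the VIP-systems of [BFM].

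By (5.1), $\mathcal P_0\subseteq\mathcal P_1$. It follows by induction that the $\mathcal P_\alpha$ form an increasing chain of groups. In particular, membership in $\mathcal P_\alpha$ depends only on the values a.e.

Let $(\mathcal Q,\mathcal Q^+)$ stand for either $(\mathcal P,\mathcal P)$ or $(\mathcal P_k,\mathcal P_{k+1})$ with $k$ finite. We need three facts.

(a) *If $D_uP\in\mathcal Q$ for a.e. $u$, then $P\in\mathcal Q^+$.* For $\mathcal Q=\mathcal P$, take an ordinal exceeding all the degrees involved.

(b) *If $P\in\mathcal Q$, then $x\mapsto P(v\cup x)-P(v)$ is in $\mathcal Q$ for a.e. $v$.* Indeed, this map is $P+D_vP$.

(c) *The only constant map in $\mathcal P$ is $0$.* A constant $c$ has $D_uc=-c$, so its degree cannot be positive.

5.3. The next lemma is the key to the inverse theorem. It shows that any relation between values at $u\cup x$, $x$ and $u$ produces a polynomial.

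LEMMA. *Let $A,B,C:\mathcal F\to G$ be arbitrary. Suppose that for a.e. $u$ the map*
$$L_u(x)=A(u\cup x)+B(x)+C(u)$$
*is in $\mathcal Q$. Then $A+B+C\in\mathcal Q^+$.*

*Proof.* Put $E=A+C$. Expanding the definitions gives
$$L_u(v\cup x)-L_u(v)-L_{u\cup v}(x)=D_vB(x)-E(u\cup v).$$
By (b) and (5.1), for a.e. $u,v$ the left side is in $\mathcal Q$ as a function of $x$.

By (c), for each $v$ there is at most one $g\in G$ with $D_vB-g\in\mathcal Q$. Call it $e(v)$, and put $e(v)=0$ if there is none. We have shown that
$$D_vB-e(v)\in\mathcal Q\quad\text{for a.e. }v,\tag{5.2}$$
$$E(u\cup v)=e(v)\quad\text{for a.e. }u,v.\tag{5.3}$$

Apply (5.1) to each of the two variables in (5.3). For a.e. $u,v,x$, the value $E(u\cup v\cup x)$ then equals both $e(x)$ and $e(v\cup x)$. Together with (5.3), this gives
$$e(v\cup x)=e(x)=E(v\cup x)\quad\text{for a.e. }v,x.$$
So $E=e$ a.e. by (5.1), and $D_vE(x)=-e(v)$ for a.e. $v,x$. By (5.2), $D_v(B+E)\in\mathcal Q$ for a.e. $v$. Now apply (a). □

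5.4. LEMMA. *Every $P\in\mathcal P$ is a well-founded series along some block sequence. If $P\in\mathcal P_d$ with $d$ finite, one can take $|s|\le d$ in* (0.1).

*Proof.* We choose $x_1,x_2,\dots$ in turn. As we do so, define
$$P_\emptyset=P,\qquad P_{s\cup\{n\}}=D_{x_n}P_s,\qquad c_{s\cup\{n\}}=P_s(x_n)\qquad(s\subseteq[n-1]).$$
Choose $x_n$ beyond the preceding blocks so that for each $s\subseteq[n-1]$:

* if $\deg P_s>0$, then $D_{x_n}P_s\in\mathcal P$ has smaller degree than $P_s$;
* if $\deg P_s=0$, then $D_{x_n}P_s\in\mathcal P_0$ and $P_s(x_n)=0$.

Each of these finitely many conditions holds for a.e. $x_n$.

With the convention $P(\emptyset)=0$, for all finite $\gamma$ and all $x$ we have
$$P(x_\gamma\cup x)=P(x_\gamma)+\sum_{s\subseteq\gamma}P_s(x).$$
This is clear for $\gamma=\emptyset$. To pass to $\gamma\cup\{n\}$ with $n$ beyond $\gamma$, replace $x$ by $x_n\cup x$ and use $P_s(x_n\cup x)=P_s(x_n)+P_s(x)+P_{s\cup\{n\}}(x)$. Taking $x=x_n$ in the identity, we obtain $P(x_\gamma)=\sum_{\emptyset\ne s\subseteq\gamma}c_s$ by induction.

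If $c_s\ne0$, then $\deg P_t>0$ for every proper initial segment $t$ of $s$, and these degrees strictly decrease as $t$ grows. So $\{s:c_s\ne0\}$ is well-founded, and its members have size at most $d$ when $\deg P\le d$. □

## 6. Proof of Theorem INV

6.1. For a subgroup $\Gamma\le\mathbb Z^m$, let $\Gamma^\perp\le\mathbb T^m$ be its annihilator. We use the maximum metric on $\mathbb T^m$. Every nontrivial closed subgroup of $\mathbb T$ contains a point of norm at least $1/3$. The following lemma is a form of the known continuity of duality on the space of subgroups.

LEMMA. *Let $\Gamma_u\le\mathbb Z^m$ for $u\in\mathcal F$, and let $\Gamma=\{k:k\in\Gamma_u\text{ for a.e. }u\}$. If $\theta\in\Gamma^\perp$ and $\varepsilon>0$, then $\operatorname{dist}(\theta,\Gamma_u^\perp)<\varepsilon$ for a.e. $u$.*

*Proof.* The points $\theta$ with $p\text{-}\lim_u\operatorname{dist}(\theta,\Gamma_u^\perp)=0$ form a closed subgroup $H$ of $\mathbb T^m$. Let $k\notin\Gamma$. For a.e. $u$ we have $k\notin\Gamma_u$, so there is $\theta_u\in\Gamma_u^\perp$ with $\|k\cdot\theta_u\|\ge1/3$. The point $p\text{-}\lim_u\theta_u$ lies in $H$ and is not annihilated by $k$. Thus $H^\perp\subseteq\Gamma$, and by duality $\Gamma^\perp\subseteq H$. □

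6.2. Consider a list of maps $R_1,\dots,R_m:\mathcal F\to G$ with *labels* $\theta_1,\dots,\theta_m\in\mathbb T$. Call it *$\mathcal Q$-admissible* if
$$\sum_j k_jR_j\in\mathcal Q\ \Longrightarrow\ \sum_j k_j\theta_j=0\qquad(k\in\mathbb Z^m).$$

LEMMA. *Suppose that the list is $\mathcal Q^+$-admissible, and let $\varepsilon>0$. For a.e. $u$, the list of the $3m$ maps*
$$x\mapsto R_j(u\cup x),\qquad x\mapsto R_j(x),\qquad x\mapsto R_j(u)$$
*has a $\mathcal Q$-admissible labeling in which the three maps coming from $R_j$ have labels within $\varepsilon$ of $\theta_j$.*

*Proof.* Let $\Gamma_u$ be the group of those $(a,b,c)\in\mathbb Z^{3m}$ for which
$$x\mapsto\sum_j\big(a_jR_j(u\cup x)+b_jR_j(x)+c_jR_j(u)\big)$$
is in $\mathcal Q$. The admissible labelings are exactly the points of $\Gamma_u^\perp$.

If $(a,b,c)\in\Gamma_u$ for a.e. $u$, then Lemma 5.3 gives $\sum_j(a_j+b_j+c_j)R_j\in\mathcal Q^+$. Hence $\sum_j(a_j+b_j+c_j)\theta_j=0$. So Lemma 6.1 applies to the point $(\theta,\theta,\theta)\in\mathbb T^{3m}$, where $\theta=(\theta_1,\dots,\theta_m)$. □

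6.3. We now prove the first assertion of Theorem INV. If every $P_i$ is in $\mathcal P$, then so is the $G^q$-valued map $(P_1,\dots,P_q)$, by induction on the largest degree. Lemma 5.4 then gives (A).

Otherwise, let $P=P_i\notin\mathcal P$. The group $\{k\in\mathbb Z:kP\in\mathcal P\}$ is a proper subgroup of $\mathbb Z$, so its annihilator contains a point $\theta$ with $\|\theta\|\ge1/3$. The list consisting of $P$ with label $\theta$ is $\mathcal P$-admissible.

Apply Lemma 6.2 repeatedly. At step $n$ use $\varepsilon=2^{-n}/13$, and choose $u=x_n$ beyond the preceding blocks. After $n$ steps we have a $\mathcal P$-admissible list with all labels within $1/13$ of $\theta$. By induction it contains

* the map $x\mapsto P(x_\gamma\cup x)$ for each $\gamma\subseteq[n]$;
* the constant map $P(x_\gamma)$ for each nonempty $\gamma\subseteq[n]$.

The zero map is in $\mathcal P$, so every integer relation among these constants also holds among their labels. Sending the constants to their labels therefore defines a homomorphism on the subgroup they generate. Since $\mathbb T$ is divisible, it extends to a character of $G$. Hence
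$$K_n=\{\xi:\|\xi(P(x_\gamma))-\theta\|\le1/13\text{ for all nonempty }\gamma\subseteq[n]\}$$
is nonempty.

The sets $K_n$ are closed and decreasing in the compact dual group of the discrete group $G$, so they have a common point $\xi$. As $1/3-1/13>1/4$, this proves (B).

6.4. For the second assertion, if every $P_i$ is in $\mathcal P_d$, we again use Lemma 5.4. If $P=P_i\notin\mathcal P_d$, begin as in 6.3 with a $\mathcal P_d$-admissible label $\theta$. After $d$ applications of Lemma 6.2 we have blocks $x_1,\dots,x_d$ and a $\mathcal P_0$-admissible list $(R_j)$.

Apply Lemma 6.1 to $\Gamma_u=\{k:\sum_jk_jR_j(u)=0\}$, with $\varepsilon=2^{-d-1}/13$. We obtain a further block $u=x_{d+1}$ and labels within $1/13$ of $\theta$ that respect every relation among the elements $R_j(u)$. These elements include $P(x_\gamma)$ for all nonempty $\gamma\subseteq[d+1]$. The labels define a character as before, and the remaining blocks may be chosen arbitrarily. □

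## 7. Applications

7.1. *Proof of Theorem EHJ.*

(1)⟹(2). Let $\mathbf x$ be a block sequence. Take $G=\bigoplus_V\mathbb Z/2\mathbb Z$ and $P(\gamma)=\mathbf 1_{V(x_\gamma)}$. Every character of $G$ has the form $g\mapsto\frac12\sum_{v\in B}g(v)$ for some $B\subseteq V$. So (1) excludes alternative (B) of Theorem INV.

Therefore $\gamma\mapsto\mathbf 1_{V(\gamma)}$ has an expansion (0.1) along a block subsequence $\mathbf y$ of $\mathbf x$, with $\mathcal S$ well-founded. On the other hand,
$$\mathbf 1_{V(y_\gamma)}=\sum_{\emptyset\ne s\subseteq\gamma}\mathbf 1_{\{v\in V^{\mathbf y}:\ \sigma^{\mathbf y}(v)=s\}}.$$
The coefficients of such an expansion are unique, by induction on $|s|$. Hence $\sigma^{\mathbf y}(V^{\mathbf y})\subseteq\mathcal S$.

(2)⟹(3). Take $\mathbf y$ inside $\mathcal R$ with $V^{\mathbf y}$ well-founded. Apply Theorem WHJ to $V^{\mathbf y}$ and the sets $B_i\cap V^{\mathbf y}$. If it gives $N'$, then $N=\max y_{N'}$ works.

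(3)⟹(1). Take $B_0=\emptyset$ and $B_1=B$, and color sets by the parity of their cardinality.

The last sentence of the theorem follows from Lemma 2.2. □

7.2. *Proof of Theorem EvdW.*

(1)⟹(2). Given $\mathbf x$, apply Theorem INV to the maps $\gamma\mapsto P_i(x_\gamma)$. Condition (1) excludes (B).

(2)⟹(3). Let $\chi$ be a finite coloring of $G$. Inside a given IP-ring choose $\mathbf y$ such that
$$P_i(y_\gamma)=\sum_{s\in\mathcal S,\ s\subseteq\gamma}c_{s,i}.$$
Here $\mathcal S$ can be taken to be one well-founded family for all $i$, by forming a finite union.

Put $V=\mathcal S\times[q]$, $\sigma(s,i)=s$, $B_0=\emptyset$ and $B_i=\mathcal S\times\{i\}$. For finite $a\subseteq V$ let $h(a)=\sum_{(s,i)\in a}c_{s,i}$. Apply Theorem WHJ to the coloring $\chi\circ h$. For the resulting $a$ and $\gamma$ we have $h(a\cup B_i(\gamma))=h(a)+P_i(y_\gamma)$, and these elements all have the color of $h(a)$.

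(3)⟹(4). By minimality, finitely many sets $T^{-g_1}U,\dots,T^{-g_r}U$ cover the space. Fix a point $z$, and color $h\in G$ by an index $j$ with $T^{h+g_j}z\in U$. If $h$ and all the $h+P_i(\gamma)$ have color $j$, then $T^{h+g_j}z$ lies in the intersection in (4).

(4)⟹(1). Let $G$ act by translations on the closure of $\xi(G)$, and let $U$ be the open ball of radius $1/8$ about $0$. □

7.3. *Proof of Corollary 0.7.* Let the IP-set be generated by $(n_l)$, and put $P_i(\gamma)=f_i\big(\sum_{l\in\gamma}n_l\big)$. The sums over the members of an IP-ring again form an IP-set, so the $P_i$ satisfy condition (1) of Theorem EvdW. They therefore satisfy (2), and so do their multiples $jP_i$. Condition (3) for these multiples is the assertion. □

## 8. Appendix: Measure-preserving actions in degree $\omega$

8.1. Let $P$ be a polynomial of finite degree without constant term, let $T$ be a measure-preserving action, and let $\mu(A)>0$. The density polynomial Hales–Jewett conjecture would imply that $\{\gamma:\mu(A\cap T^{-P(\gamma)}A)>c\}$ is IP\* for some $c>0$; see the introduction of [Z]. Zelada [Z] showed that the best possible $c$ tends to $0$ as the degree grows. In degree $\omega$ no positive $c$ works, so this property cannot be added to the list in Theorem EvdW.

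PROPOSITION. *Let $G=\bigoplus_{\mathcal S_1}\mathbb Z/2\mathbb Z$ and $P(\gamma)=\mathbf 1_{\{s\in\mathcal S_1:\,s\subseteq\gamma\}}$. There are a probability-preserving action $T$ of $G$ and a set $A$ of measure $1/2$ such that*
$$\mu(A\cap T^{-P(\gamma)}A)\le2^{1-\min\gamma}\qquad(\gamma\in\mathcal F).$$

*Proof.* We use Razborov's approximation of the OR function by random polynomials [R]. Let $\eta=(\eta_{n,l,m})$ be independent uniform elements of $\mathbb Z/2\mathbb Z$, and put
$$Q_\eta(\gamma)=\sum_{n\in\gamma}\ \prod_{l=1}^{n-1}\Big(1+\sum_{m\in\gamma,\ m>n}\eta_{n,l,m}\Big).$$
Expand this in the indicator variables of $\gamma$. Each monomial arising from the $n$-th term involves $n$ and at most $n-1$ larger indices. So $Q_\eta(\gamma)=\sum_{s\in\mathcal S_1,\,s\subseteq\gamma}c_s(\eta)$, with measurable coefficients $c_s$.

The term with $n=\max\gamma$ equals $1$. The term of any other $n\in\gamma$ is nonzero with probability $2^{1-n}$. Hence $Q_\eta(\gamma)=0$ with probability at most $2^{2-\min\gamma}$.

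Let $t$ be a further independent uniform element of $\mathbb Z/2\mathbb Z$, and put
$$T^g(\eta,t)=\Big(\eta,\ t+\sum_s g(s)c_s(\eta)\Big),\qquad A=\{t=0\}.$$
Then $\mu(A\cap T^{-P(\gamma)}A)$ is half the probability that $Q_\eta(\gamma)=0$. □

8.2. The proposition does not say that the intersections are null. It leaves open the density conjecture itself, and also its analogue for well-founded supported sets.
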